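\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{tab}[equation]{Table}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\w}{\wedge}
\newcommand{\Hb}{\overline H}

\begin{document}
\title[Span is not additive]{The span of $RP^m\times RP^n$ is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis asked whether the span of a product of two real projective spaces is always the sum of their spans. We show that it is not, and that it can be asymptotically seven times as large. If $2^r$ and $2^t$ are the largest powers of $2$ dividing $M$ and $N$, and $6\log_2r+35\le t\le r$, then $P^{2M-1}\times P^{2N-1}$ has span $14(r+t)+O(\log r)$. The error term and the restriction on $t$ both have the best possible order of magnitude.
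\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A manifold has {\bf span} $k$ if it carries $k$, but not $k+1$, pointwise independent vector fields. Write $P^n$ for real projective space, $\nu$ for the 2-adic valuation, $\alpha(n)$ for the number of ones in the binary expansion of $n$, and $\lg$ for $\log_2$. By the Hurwitz--Radon construction and the theorem of Adams \cite{Ad}, the span of $P^n$ is $V(n)=8a+2^b-1$, where $\nu(n+1)=4a+b$ and $0\le b\le3$. For positive integers $M$ and $N$ we put
$$r=\nu(M),\qquad t=\nu(N),\qquad \sigma(M,N)=\spn(P^{2M-1}\times P^{2N-1}).$$
Then
\begin{equation}\label{easy}V(2M-1)+V(2N-1)\le\sigma(M,N)\le 2N+2r+2,\end{equation}
the second inequality coming from restriction to a factor \cite[\S2]{Da}. The left side is at most $2(r+t)+6$.

Davis \cite{Da} asked whether $\spn(P^m\times P^n)$ can ever exceed $V(m)+V(n)$. His main theorem, proved with $BP$-cohomology, is an upper bound for $\sigma(M,N)$ when, roughly, $\lg(r+t)<t\le r$. The ratio of that bound to $r+t$ oscillates asymptotically between 14 and 20. We know of no later improvement of either the upper or the lower bound. Our main result closes the gap between them, up to a logarithmic term.

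\begin{thm}\label{main} There is a constant $C$ such that, if $6\lg r+35\le t\le r$, then
$$14(r+t)-C\lg r\le\sigma(M,N)\le14(r+t)-28.$$
\end{thm}

The logarithm is needed, since for $r+t=2^e+2e+2$ the bound of \cite{Da} is $14(r+t)-28e-32$. We have not computed $C$, but the same method gives a weaker explicit bound, which already answers Davis's question.

\begin{thm}\label{expl} If $\ell\ge1$ and $6\ell\le t\le r$, then
$$\sigma(M,N)\ge\min\{4(r+t-12\ell+1),\ 2^\ell-2\}.$$
For example, if $m=2^{112}-1$, then $\spn(P^m\times P^m)\ge460$, whereas $2V(m)=448$.
\end{thm}

The upper bound in Theorem \ref{main} is a case of the next result.

\begin{thm}\label{upper} Let $1\le t\le r$. Suppose that positive integers $p$ and $g$ satisfy
$$2\bigl(t-\lfloor\lg(p+2g)\rfloor\bigr)>\nu\tbinom{p+g}g\quad\text{and}\quad n:=r+t-\alpha(p)-\alpha(p+g)\le\min\{p,2g\}.$$
Then $\sigma(M,N)\le8(p+g)+2n+2$. In particular, $\sigma(M,N)\le14(r+t)-28$ whenever $4^t\ge8(r+t)^3$.
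\end{thm}

When $t$ is small, the span behaves differently.

\begin{thm}\label{small} Let $r\ge2$, and let $N$ be arbitrary.
\begin{itemize}
\item[(a)] $\sigma(M,N)\ge\min\{6r,\,2N+2r\}-C\lg r$ for an absolute constant $C$.
\item[(b)] Let $h=r+2$. If $2h<j<2^r-h$ and $\binom{N+h}j$ is odd, then $\sigma(M,N)\le2(h+j)-2$.
\end{itemize}
\end{thm}

All four theorems are proved in Section \ref{pfs}. Section \ref{nums} compares them numerically with the earlier bounds. There we also deduce from Theorem \ref{small} that Theorem \ref{main} fails for suitable $t=\lg r+O(1)$, and say what remains open.

\section{Proofs}\label{pfs}
We first translate the problem into equivariant stable cohomotopy, then prove the lower bounds, and then the upper bounds.

Let $G$ be an elementary abelian 2-group, $X$ a finite $G$-complex, and $V$ a virtual real representation. For an ordinary spectrum $R$, given the trivial action, let $R_G^V(X)$ be the group of stable $G$-maps $X_+\to S^V\w R$. For the sphere spectrum we write $\pi_G^V(X)$. An actual representation $V$ has a unit sphere $S(V)$ and an Euler class $a_V\colon S^0\to S^V$. We use two standard facts repeatedly. A class on $X$ vanishes on $S(V)\times X$ if and only if it is a multiple of $a_V$. If $X$ is free, then $\pi_G^V(X)$ is a twisted stable cohomotopy group of $X/G$, and is zero when $\dim V>\dim X$.

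Unless we say otherwise, $G=(\Z/2)^3$, with basic real characters $\xi_1,\xi_2,\xi_3$. Put
$$A=2M\xi_1\xi_3,\qquad B=2N\xi_2\xi_3,\qquad X_k=S(2M\xi_1)\times S(2N\xi_2)\times S(k\xi_3).$$
The following is a case of the usual metastable obstruction theory \cite{Cr,Ko}.

\begin{prop}\label{euler} Let $k\ge3$. If $\sigma(M,N)\ge k-2$, then $a_Aa_B=0$ in $\pi_G^{A+B}(X_k)$. Conversely, if $k\le M+N$ and this class vanishes $2$-locally, then $\sigma(M,N)\ge k-2$.
\end{prop}
\begin{proof} Let $\tau$ be the tangent bundle of $P^{2M-1}\times P^{2N-1}$, and $\epsilon$ a trivial line bundle. Then $\zeta=\tau\oplus2\epsilon=2M\xi_1\oplus2N\xi_2$ has rank $d=2M+2N$, and $a_Aa_B$ is the Euler class of $\zeta\otimes\xi_3$ over $X_k/G$. A set of $k$ independent sections of $\zeta$ gives a nowhere zero section of $\zeta\otimes\xi_3$. This proves the first assertion.

For the converse, $a_Aa_B$ is nonequivariantly zero and $X_k$ is free, so its order is a power of 2. Hence it vanishes integrally. Since $\dim X_k<2d-2$, the bundle $\zeta\otimes\xi_3$ has a nowhere zero section \cite{Cr}. This is a fiberwise odd map from $S^{k-1}$ to the sphere bundle of $\zeta$. The inclusion of the Stiefel manifold into the space of odd maps $S^{k-1}\to S^{d-1}$ is $(2(d-k)-1)$-connected \cite{HH}, and $2(d-k)-1>d-2$. So $\zeta$ has $k$ independent sections.

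Thus $\tau$ is stably isomorphic to a bundle $\zeta'\oplus(k-2)\epsilon$ of the same rank. Over a closed connected oriented manifold of even dimension, stably isomorphic oriented bundles of rank equal to the dimension are isomorphic if their Euler numbers agree. Here both Euler numbers are zero.
\end{proof}

From now on all spectra are localized at 2. The lower bounds are proved in three steps. The classes $a_A$ and $a_B$ are divisible by nearly $2^r$ and $2^t$. On a class which restricts to zero on all proper subgroups, each factor of 2 is worth 14 dimensions. Finally, $a_Aa_B$ is twice such a class.

The first step uses the Moore spectra $R_j=S/4^j$. Let $\iota$ denote the inclusion of the bottom cell of a Moore spectrum and $\varpi$ the projection to its top cell. Recall that $S/4$ has a unital multiplication, and so is annihilated by 4. By \cite[Theorem 1.5]{Bu}, the $R_j$ with $j\ge3$ form a tower of $\mathbb E_2$-algebras. We need only that they are homotopy associative and commutative ring spectra, with ring maps $f\colon R_{j+1}\to R_j$. Call a class {\it even} if its degree is a virtual complex representation. Even classes are central.

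\begin{lem}\label{moore} Let $j\ge3$.
\begin{itemize}
\item[(a)] If $u$ is an even class in $R_j$-cohomology, then $u^4$ lifts to $R_{j+1}$.
\item[(b)] If a class $w$ in $R_{j+2}$-cohomology maps to zero in $R_j$, then its image $w'$ in $R_{j+1}$ satisfies $4w'=0$ and $(w')^2=0$.
\end{itemize}
\end{lem}
\begin{proof} Since $f$ is unital, integral homology shows that there is a cofiber sequence
$$S/4\xrightarrow{\ \kappa\ }R_{j+1}\xrightarrow{\ f\ }R_j\xrightarrow{\ \partial\ }\Sigma S/4.$$
From $H^1(-;\Z)$ we find $\varpi f=4\varpi$ and $\varpi\kappa=\pm\varpi$. The map $\partial$ is null on the bottom cell, so it is a multiple of $\iota\varpi$. Write $\mu$ for the multiplications.

(a) Let $\beta=\iota\varpi\colon R_j\to\Sigma R_j$. The map $\beta\mu-\mu(\beta\w1)-\mu(1\w\beta)$ vanishes on $S^0\w R_j$, so it is $\varpi\w1$ followed by a self-map of $\Sigma R_j$. It also vanishes on $R_j\w S^0$, and $\beta$ has order $4^j$, so this self-map is null on the bottom cell. The self-map is therefore $\varepsilon\iota\eta\varpi$, with $\varepsilon=0$ or 1. Thus $\beta$ is a derivation up to the error term $\varepsilon\eta\,\beta(u)\beta(v)$; compare \cite{AT}. Using $2\eta=0$, we get
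$$\beta(u^2)=2u\,\beta u+\varepsilon\eta(\beta u)^2,\qquad\beta(u^4)=4u^3\beta u+\varepsilon\eta^3(\beta u)^4.$$
As $\eta^3$ is divisible by 4, so is $\beta(u^4)$. Applying a map $R_j\to S/4$ of degree 1 on the bottom cell, we see that $\iota\varpi(u^4)=0$ in $S/4$-cohomology. Hence $\partial(u^4)=0$.

(b) We have $w'=\kappa v$ with $4v=0$ and $\varpi v=\pm\varpi w'=\pm4\varpi w$. The restriction of $\mu(\kappa\w\kappa)$ to $S^0\w S/4$ is a multiple of $4^j\kappa=0$, so $\mu(\kappa\w\kappa)$ factors through $\varpi\w1$. Hence $(w')^2$ is the image of $(\varpi v)v=\pm(\varpi w)(4v)=0$.
\end{proof}

\begin{prop}\label{div} If $\ell\ge1$, $k\le2^\ell$, and $r\ge6\ell$, then $a_A$ is divisible by $2^{r-6\ell+1}$ in $\pi_G^A(S(2M\xi_1)\times S(k\xi_3))$.
\end{prop}
\begin{proof} Put $x=a_{2\xi_1}$, $y=a_{2\xi_1\xi_3}$, and $Y_\ell=S(2^\ell\xi_3)$. We first show by induction on $\ell$ that, for $n=64^{\ell-1}$, there is an even class $u$ in the $R_3$-cohomology of $Y_\ell$ with $(y^n-ux^n)^2=0$. Since $64=0$ in $R_3$, two even classes whose difference has square zero have the same 64th power. So the assertion implies
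\begin{equation}\label{start}y^{64n}=u^{64}x^{64n}.\end{equation}
Over the circle $Y_1$, complex multiplication is an isomorphism of $G$-bundles $2\xi_1\cong2\xi_1\xi_3$, which gives $y=ux$.

The sphere $Y_{\ell+1}$ is the union of two halves, each $G$-homotopy equivalent to $Y_\ell$, meeting in $Y_\ell\times Y_\ell$. The projections $p_1,p_2\colon Y_\ell\times Y_\ell\to Y_\ell$ are $G$-homotopic where the inner product of the two coordinates is $\ge0$. Where it is $\le0$, we have $p_1\simeq-p_2\simeq p_2$, the second homotopy passing through complex scalars. Hence $(p_1^*u-p_2^*u)^2=0$, and $p_1^*u^{64}=p_2^*u^{64}$. By the Mayer--Vietoris sequence, some class $u'$ on $Y_{\ell+1}$ restricts to $u^{64}$ on each half. By (\ref{start}), $y^{64n}-u'x^{64n}$ vanishes on each half, so its square is zero. This completes the induction.

Now fix $\ell$ and let $n_j=64^\ell4^{j-1}$. We claim that for each $j\ge3$ there is an even class $u_j$ in the $R_{j+2}$-cohomology of $Y_\ell$ such that $y^{n_j}-u_jx^{n_j}$ maps to zero in $R_j$. For $u_3$, use Lemma \ref{moore}(a) twice to lift $(u^{64})^{16}$. Given $u_j$, let $u_{j+1}$ be a lift of $u_j^4$. In $R_{j+1}$ we have $y^{n_j}=u_jx^{n_j}+w'$, where $4w'=0$ and $(w')^2=0$ by Lemma \ref{moore}(b). Taking fourth powers proves the claim for $j+1$.

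Let $j=\lfloor(r-6\ell)/2\rfloor+1$. If $j\ge3$, then $n_j$ divides $M$, so $a_A=y^M$ is a multiple of $x^M$ in $R_j$-cohomology. If $j<3$, this holds in $R_3$-cohomology by (\ref{start}). Since $x^M$ vanishes on $S(2M\xi_1)$, in both cases $a_A$ is divisible by $4^j$ on $S(2M\xi_1)\times Y_\ell$. Finally, $2j\ge r-6\ell+1$.
\end{proof}

For the second step let $G=(\Z/2)^q$ with $1\le q\le3$, and let $W$ be the sum of its $2^q-1$ nontrivial real characters. In the Burnside ring $\pi_G^0(\mathrm{pt})$, let $O_i$ be the sum of the orbits $G/H$ of cardinality $2^i$, and put
$$\delta=2-O_1+O_2-2O_3.$$
Counting fixed points shows that $\delta$ has degree 2 on $G$-fixed points and degree 0 on $H$-fixed points for each $H\ne G$. Multiplication by $G/H$ is restriction to $H$ followed by transfer. Therefore
\begin{equation}\label{two}2w=\delta w\quad\text{if $w$ restricts to zero on every proper subgroup.}\end{equation}

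\begin{prop}\label{delta} There is an integer $c_0\ge0$ such that $2^{n+c_0}\delta$ is a multiple of $a_W^{2n}$ for all $n\ge0$ and $q\le3$. If $q=3$, then $2^n\delta$ is a multiple of $a_U^n$ for a certain $4$-dimensional representation $U$.
\end{prop}

For $q=1$ this follows from \cite{La}. Such statements belong to the subject of equivariant periodicity \cite{BC,BHLM}, and we give a direct proof of the one we need. It uses J.~Smith's idempotents, which Kuhn and Lloyd \cite{KL} applied to projective spaces of representations, and it passes vanishing lines through cofiber sequences as in \cite{HPS}.

\begin{proof} Write $\Phi^H$ for geometric fixed points. Every $b$ in the Burnside ring satisfies $b\delta=\deg(\Phi^Gb)\delta$. So if $V^G=0$ and some stable $G$-map $S^V\to S^0$ has degree $d$ on $\Phi^G$, then $d\delta$ is a multiple of $a_V$.

With complex conjugation, the Hopf map is a $\Z/2$-map $S^{1+2\xi}\to S^{1+\xi}$ of degree $\pm2$ on fixed points. Its smash induction (norm) from $\Z/2$ to $(\Z/2)^3$ is stably a map $S^U\to S^0$, with $U$ induced from $\xi$, and has the same degree on fixed points. This proves the second assertion.

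For the first we construct an auxiliary spectrum. For each $d\ge1$ there are an integer $m$ and an idempotent $e\in\Z_{(2)}[\Sigma_m]$ such that, for an $\F_2$-vector space $T$, we have $eT^{\otimes m}\ne0$ if and only if $\dim T\ge d$ \cite[Appendix C]{Ra}. If a finite complex $L$ has total mod 2 Betti number $d$, let $\Sm(L)$ be the summand $e\Sigma^\infty(L^m)_+$. If $\dim T=d$ and $Q$ is a nonzero differential on $T$, then $eT^{\otimes m}$ is $Q$-acyclic, because its homology is $eH(T;Q)^{\otimes m}=0$.

Let $L$ be the real projective space of twice the regular representation of $G$, and let
$$F=\Sm(L)\w\Sm(CP^8),$$
with trivial action on the second factor. If $H$ has index $2^i$, then $L^H$ consists of $|H|$ copies of $P^{2^{i+1}-1}$, each the projective space of a representation of $G/H$. In particular $L^H$ has the same total Betti number as $L$.

The set $L^G$ is a union of circles, so the homology of $\Phi^GF$ is torsion-free and nonzero. Rationally, $\pi^G_*\to\pi_*\Phi^G$ is onto for every $G$-spectrum. Applying this to $F$ and its dual, we obtain an integer $a$ and $G$-maps
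$$S^a\xrightarrow{\ u\ }F\xrightarrow{\ v\ }S^a\qquad\text{with }\deg\Phi^G(vu)\ne0.$$
Isotropy separation gives an exact sequence
\begin{equation}\label{sep}\pi_a^G(F\w S^{-2nW})\to\pi_a(\Phi^GF)\to\pi_{a-1}(Z),\end{equation}
where $Z$ has a finite filtration with one quotient
$$Z_H=(\Phi^HF\w S^{-2nW^H})_{h(G/H)}$$
for each proper subgroup $H$. We will show that $2^{n+c}$ annihilates $\pi_{a-1}(Z)$, with $c$ independent of $n$. By (\ref{sep}), $2^{n+c}\Phi^Gu$ then comes from a $G$-map $S^{a+2nW}\to F$, and composing with $v$ finishes the proof.

Let $H$ have index $2^i>1$. The spectrum $Z_H$ has finite type, with no cells below dimension $-(2^{i+1}-2)n$. It is $Z_H'\w\Sm(CP^8)$, where $Z'_H$ is the $e$-summand of a Thom spectrum over the Borel construction of $(L^H)^m$. This Borel construction is a disjoint union of fiber products of projective bundles, so its mod 2 Serre spectral sequence collapses. Thus $H_*(Z'_H)$ has a filtration, compatible with Steenrod operations and finite in each degree, whose quotients are sums of suspensions of $eH_*(L^H)^{\otimes m}$. The Milnor primitives $Q_0,\dots,Q_{i-1}$ act nontrivially on $H_*(L^H)$. Hence $H_*(Z_H')$, and so $H_*(Z_H)$, is acyclic for each of them.

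The Milnor basis elements $P^1_2$ and $P^1_3$, of degrees 6 and 14, act nontrivially on $H_*(CP^8)$. Their reduced coproducts are $Q_1\otimes Q_1$ and $Q_2\otimes Q_2$, so they act as derivations on a tensor product with one factor concentrated in even degrees. Hence $H_*(\Sm(CP^8))$, and so $H_*(Z_H)$, is acyclic for these too.

As $i\le3$, we have accounted for every $P^j_l$ with $j<l$ of degree less than $2^{i+1}-1$. The vanishing theorem of Anderson and Davis \cite{AD} (see also \cite{MW}) says that a module over the Steenrod algebra which is acyclic for all these elements, and zero below degree $b$, has $\Ext^s(-,\F_2)=0$ in stems less than $b+(2^{i+1}-2)s-c'$, where $c'$ depends only on $i$. So the Adams $E_2$-term of $Z_H$ vanishes in stem $a-1$ in all filtrations $s\ge n+c_1$, with $c_1$ independent of $n$.

Let $\Hb$ be the fiber of $S^0\to H\F_2$. For $s\ge n+c_1$, the map
$$\pi_{a-1}(\Hb^{\w(s+1)}\w Z_H)\to\pi_{a-1}(\Hb^{\w s}\w Z_H)$$
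is zero. Indeed, its image consists of the elements of positive Adams filtration in the target, and these vanish by the previous paragraph and convergence. Let $c_2$ be the number of proper subgroups. Induction over the filtration of $Z$ shows that
$$\pi_{a-1}(\Hb^{\w(s+c_2)}\w Z)\to\pi_{a-1}(\Hb^{\w s}\w Z)$$
is zero for the same $s$. Since $2\colon S^0\to S^0$ lifts to $\Hb$, it follows that $2^{n+c_1+c_2}$ annihilates $\pi_{a-1}(Z)$.
\end{proof}

We return to $G=(\Z/2)^3$ for the third step.

\begin{proof}[Proof of Theorem \ref{expl} and of the lower bound in Theorem \ref{main}]
Let $6\ell\le t\le r$ and $3\le k\le2^\ell$, so that $k\le\min\{M,N\}$. Put $i=r-6\ell+1$, $j=t-6\ell+1$, and $s=i+j-1$. By Proposition \ref{div} and its mirror image,
$$a_A=2^i\phi\ \text{ on }S(2M\xi_1)\times S(k\xi_3),\qquad a_B=2^j\psi\ \text{ on }S(2N\xi_2)\times S(k\xi_3).$$
Since $i,j\ge1$, on $X_k$ we have $a_Aa_B=2w$, where
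$$w=2^s\phi\psi=2^{j-1}a_A\psi=2^{i-1}\phi\,a_B.$$
We claim that $w$ restricts to zero on $H=\ker\chi$ for every nontrivial character $\chi$. If $\chi$ involves $\xi_1$, then $H$ acts freely on $S(2N\xi_2)\times S(k\xi_3)$. The class $a_A\psi$ is defined on this space, whose dimension $2N+k-2$ is less than $\dim(A+B)$. So $a_A\psi$ restricts to zero. If $\chi$ involves $\xi_2$, the same argument applies to $\phi\,a_B$. If $\chi=\xi_3$, then $a_A$ restricts to $a_{2M\xi_1}$, which vanishes on $S(2M\xi_1)$. This proves the claim.

By (\ref{two}), $a_Aa_B=2^s\delta\phi\psi$. By Proposition \ref{delta}, this is a multiple of $a_U^s\phi\psi$, and also of $a_W^{2(s-c_0)}\phi\psi$ if $s\ge c_0$. Now $X_k$ is free, of dimension $\dim(A+B)+k-3$. So the first of these classes is zero if $k-2\le4s$, and the second is zero if $k-2\le14(s-c_0)$. Proposition \ref{euler} gives
$$\sigma(M,N)\ge\min\bigl\{2^\ell-2,\ \max\{4s,\,14(s-c_0)\}\bigr\},\qquad s=r+t-12\ell+1.$$
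This proves Theorem \ref{expl}; its example is $r=t=111$, $\ell=9$. For Theorem \ref{main} take $\ell=\lceil\lg(28r)\rceil$. Then $6\ell<6\lg r+35\le t$ and $14s\le2^\ell-2$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(a)]
Let $\ell=\lceil\lg(6r)\rceil$ and $n=r-6\ell-c_0-1$. By enlarging $C$ we may assume $n\ge1$. Put $k=\min\{6n,2N+2n\}$, so that $3\le k\le2^\ell\le M$.

Consider first the group $\Z/2$, with character $\xi$. The class $a_{2N\xi}$ is nonequivariantly zero. By (\ref{two}) and Proposition \ref{delta}, $2^{n+c_0+1}a_{2N\xi}$ is a multiple of $a_{(2N+2n)\xi}$, and so it vanishes on $S(k\xi)$.

Next consider the group $(\Z/2)^2$ with characters $\xi_2,\xi_3$, and the class $w=2^{n+c_0+1}a_B$ on $S(2N\xi_2)\times S(k\xi_3)$. We have just seen that $w$ restricts to zero on $\ker\xi_2$. On $\ker\xi_3$ and on $\ker\xi_2\xi_3$, the class $a_B$ itself restricts to zero. So $2w=\delta w$ is a multiple of $a_W^{2n}a_B$, which is zero because $6n+2N>2N+k-2$.

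Thus $2^{n+c_0+2}$ annihilates $a_B$ on $X_k$, and by Proposition \ref{div} it divides $a_A$. Hence $a_Aa_B=0$, and $\sigma(M,N)\ge k-2$.
\end{proof}

We turn to the upper bounds. Like Davis \cite{Da}, who followed Song and Wilson \cite{SW}, we use a complex oriented Euler class. We evaluate it in Drinfeld's ring of level structures, where it can be computed exactly rather than modulo higher filtration.

Let $E$ be Morava $E$-theory of height $q$ over $\overline\F_2$, and let $\W$ be the Witt ring of $\overline\F_2$. Then $E^*(P^\infty)=E^*[[z]]/([2](z))$ and $E^*(P^{2c-2})=E^*(P^\infty)/(z^c)$. Both $E^*(P^\infty)$ and its ideal $(z^c)=E^*(P^\infty,P^{2c-2})$ are finite free $E^*$-modules. So for a finite complex $T$, the map
$$E^0(T)\otimes_{E^0}E^0(P^{2c-2})\to E^0(T\times P^{2c-2})$$
is injective, and it is bijective if $E^1(T)=0$. In particular the tensor product of the rings $E^0$ of two or three even-dimensional projective spaces injects into $E^0$ of their product.

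For $G=(\Z/2)^q$, there is a map from $E^0(BG)$ to a complete regular local ring $D_q$, of dimension $q$ and with residue field $\overline\F_2$, having the following properties (\cite[Proposition 4.3]{Dr}; see also \cite[\S3]{Yo}). Let $e_\chi\in D_q$ be the image of the Euler class of $\chi\otimes\mathbb C$. For any basis of the character group, the $e_\chi$ form a regular system of parameters. Moreover 2 is a unit multiple of $\prod_{\chi\ne1}e_\chi$. Note also that, by the formal group law, $e_{\chi\chi'}-e_\chi$ is a unit multiple of $e_{\chi'}$. We abbreviate $e_{\xi_1\xi_3}$ to $e_{13}$, and so on.

At height 3 the formal group law can be removed altogether. Let
$$\Delta=xyz(z-x)(z-y)(x-y)(z-x-y).$$
Its reduction mod 2 is the six-term polynomial which describes multiplication by 2, modulo higher filtration, in \cite[\S2]{Da}.

\begin{lem}\label{coord} We have $D_3=\W[[x,y,z]]/(2-\Delta)$, where $x$, $y$, $z$, $z-x$, and $z-y$ are unit multiples of $e_1$, $e_2$, $e_3$, $e_{13}$, and $e_{23}$.
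\end{lem}
\begin{proof} Put $(x_1,x_2,x_3,x_4)=(e_1,-e_{13},-e_2,-e_{23})$ and $d_j=x_1+x_j$. Then $d_2,d_3,d_4$ are unit multiples of $e_3,e_{12},e_{123}$. Any three of $x_2,d_2,x_3,d_3$ form a regular system of parameters. So the complete intersection ideal $(x_2d_2,x_3d_3)$ is the intersection of the four primes
$$(x_2,x_3),\qquad(x_2,d_3),\qquad(d_2,x_3),\qquad(d_2,d_3).$$
The first and last of these contain $d_4$, the other two contain $x_4$, and all contain 2. Hence each contains
$$x_1+x_2+x_3+x_4=x_2+x_3+d_4=x_2+d_3+x_4=d_2+x_3+x_4=d_2+d_3+d_4-2x_1.$$
Write this sum as $ux_2d_2+vx_3d_3$. Replace $x_2$ by $x_2(1-ud_2)$ and $x_3$ by $x_3(1-vd_3)$. This multiplies $d_2$ and $d_3$ by the units $1-ux_2$ and $1-vx_3$, and makes the sum zero.

Now set $x=x_1$, $y=-x_3$, and $z=d_2$. Then $x_2=z-x$, $x_4=y-z$, $d_3=x-y$, and $d_4=x+y-z$. So 2 is a unit times $\Delta$. Multiplying $x,y,z$ by a seventh root of this unit, we get $2=\Delta$. The map $\W[[x,y,z]]/(2-\Delta)\to D_3$ is a surjection of regular local rings of dimension 3, hence an isomorphism.
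\end{proof}

\begin{prop}\label{crit} If $c\ge2$ and $\sigma(M,N)>2c-4$, then for all $n\ge0$ the element $\Delta^n(z-x)^M(z-y)^N$ is divisible by $2^{n+1}$ in $\Z[x,y,z]/(x^M,y^N,z^c)$.
\end{prop}
\begin{proof} By Proposition \ref{euler} with $k=2c-1$, the $E$-theory Euler class of $A+B$ vanishes on $P^{2M-2}\times P^{2N-2}\times P^{2c-2}$. By the injectivity noted above and Lemma \ref{coord}, $f=(z-x)^M(z-y)^N$ equals $(2-\Delta)u$ for some $u$ in the torsion-free graded ring $\W[x,y,z]/(x^M,y^N,z^c)$. Comparing homogeneous components, we find that $\Delta^nf$ is $2^{n+1}$ times the component of $u$ in degree $M+N+7n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $X=x(z-x)$ and $Y=y(z-y)$, so that $\Delta=zXY(X-Y)$. Since $t>\lfloor\lg(p+2g)\rfloor$, we have $p+2g<2^t$ and $n\ge0$. The polynomial $z^n(XY)^p(X-Y)^{2g}$ is a multiple of $\Delta^n$. Let $c=n+4p+4g+3$, and let $K$ be the coefficient of $x^{M-1}y^{N-1}z^{c-1}$ in
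$$z^n(XY)^p(X-Y)^{2g}(z-x)^M(z-y)^N.$$
By Proposition \ref{crit}, it suffices to show that $\nu(K)=n$. The polynomial is homogeneous of the same degree as the monomial, so we may set $z=1$.

The coefficient of $x^{M-1}$ in $X^j(1-x)^M$ is
$$(-1)^{M-1-j}\binom{M+j}{2j+1}=(-1)^{M-1}MI_j\prod_{l=1}^j\Bigl(1-\frac{M^2}{l^2}\Bigr),\qquad I_j=\frac{(j!)^2}{(2j+1)!}=\int_0^1X^j\,dx.$$
Therefore
\begin{equation}\label{K}K=\pm MN\sum_{i=0}^{2g}T_i(1+\varepsilon_i),\qquad T_i=(-1)^i\binom{2g}iI_{p+2g-i}I_{p+i},\end{equation}
where
$$\nu(\varepsilon_i)\ge2\bigl(t-\lfloor\lg(p+2g)\rfloor\bigr)>\nu\tbinom{p+g}g=\alpha(p)+\alpha(g)-\alpha(p+g).$$
Since $\nu(I_j)=-\alpha(j)$ and $\alpha$ is subadditive,
$$\nu(T_i)=\alpha(i)+\alpha(2g-i)-\alpha(g)-\alpha(p+2g-i)-\alpha(p+i)\ge-\alpha(g)-2\alpha(p).$$
Thus $\nu(T_i\varepsilon_i)>-\alpha(p)-\alpha(p+g)$.

On the other hand, $\sum T_i=\int_0^1\int_0^1(XY)^p(X-Y)^{2g}\,dx\,dy$. In the variables $4X$ and $4Y$, this is Selberg's integral \cite{Se} with parameters $p+1$, $\frac12$, and $g$. Its value is
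$$\sum T_i=4^{-2p-2g-1}\,\frac{p!\,(p+g)!\,(2g)!\;\Gamma(\frac12)\,\Gamma(g+\frac12)}{g!\;\Gamma(p+g+\frac32)\,\Gamma(p+2g+\frac32)}.$$
Using $\nu(j!)=j-\alpha(j)$ and $\nu\bigl(\Gamma(j+\frac12)/\Gamma(\frac12)\bigr)=-j$, we obtain $\nu(\sum T_i)=-\alpha(p)-\alpha(p+g)$. By (\ref{K}), $\nu(K)=n$, as required.

For the last assertion let $s=r+t$, so that $2t\ge3\lg(2s)$. Take $g=\lfloor s/2\rfloor-1$, which is positive, and $p=2g$. Then $p+2g<2s$ and $\nu\binom{3g}g\le\lg(3g)<\lg(2s)$, so the first hypothesis holds. Also $\alpha(2g)+\alpha(3g)\ge3$, so $n\le s-3\le2g$. The resulting bound is at most $12(s-2)+2(s-3)+2=14s-28$.
\end{proof}

The hypothesis of Theorem \ref{main} implies $4^t\ge8(r+t)^3$, so that theorem is now proved. The remaining upper bound uses height 2 and an Adams operation.

\begin{proof}[Proof of Theorem \ref{small}(b)]
Let $c=h+j+1\le2^r$, and suppose that $\sigma(M,N)>2c-4$. Put $Y=S((2N-1)\xi_2)\times S((2c-1)\xi_3)$. By Proposition \ref{euler}, $a_Aa_B$ vanishes on $S(2M\xi_1)\times Y$, and so
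$$a_Aa_B=a_{2M\xi_1}\Theta\quad\text{for some }\Theta\in\pi_G^{A+B-2M\xi_1}(Y).$$
The mod 2 Borel cohomology of $Y$ is $\F_2[w_1,w_2,w_3]/(w_2^{2N-1},w_3^{2c-1})$. There $(w_1+w_3)^{2M}=w_1^{2M}$, because $c\le2^r$. So the image of $\Theta$ is $(w_2+w_3)^{2N}$.

Restrict to $\ker\xi_1$, which acts freely on $Y$ with quotient $T=P^{2N-2}\times P^{2c-2}$. Then $\Theta$ becomes a stable map from the Thom spectrum $T^{-V}$ to $S^0$, where $V=2M\xi_3-2M+2N\xi_2\xi_3$ is a virtual complex bundle. The Thom isomorphism gives a class $\theta\in MU^{2N}(T)$. The even integral cohomology of $T$ is generated by the Euler classes $y$ and $z$ of $\xi_2\otimes\mathbb C$ and $\xi_3\otimes\mathbb C$. By the Atiyah--Hirzebruch spectral sequence, $\theta=\sum c_{ab}y^az^b$ with $c_{ab}\in MU_{2(a+b-N)}$. Map $\theta$ to $E$-theory of height 2, and then to $D_2/(y^N,z^c)$. Our calculation of its mod 2 reduction shows that
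\begin{equation}\label{lead}\theta\equiv(y+z)^N\mod\mathfrak m^{N+1},\end{equation}
where $\mathfrak m=(y,z)$ is the maximal ideal.

The Adams operation $\psi^3$ of $E$ fixes $E^0$ and sends the Euler class $u$ of a complex line bundle to $[3](u)$. It therefore fixes $y$, $z$, and $\theta$. It multiplies the Thom class of a line bundle by the power series $[3](u)/u$. This factor is 3 for the trivial bundle. For a nontrivial character it maps to 1 in the domain $D_2$, since there $[3](u)=u\ne0$. As $\psi^3$ fixes the image of the stable map $\Theta$, we conclude that $(3^M-1)\theta=0$ in $D_2/(y^N,z^c)$. Now $\nu(3^M-1)=r+2$, so $2^h\theta=0$.

The associated graded ring of $D_2/(y^N,z^c)$ is $\overline\F_2[y,z]/(y^N,z^c)$, and the initial form of 2 in $D_2$ is a nonzero scalar times $yz(y+z)$. By (\ref{lead}), $(yz)^h(y+z)^{N+h}$ vanishes in this graded ring. But it contains the term $\binom{N+h}jy^{N+2h-j}z^{h+j}$, which is nonzero. This contradiction completes the proof.
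\end{proof}

\section{Numerical results}\label{nums}
In Table \ref{tab1} we take $r=t$ and $r+t=2^e+2e+4$ for $4\le e\le10$. These are the values at which the bound of \cite{Da} is asymptotically $20(r+t)$. The two lower bounds come from (\ref{easy}) and from Theorem \ref{expl}, the latter being listed only when it is larger. Our upper bound comes from Theorem \ref{upper}, with the indicated $p$ and $g$.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{tab}\label{tab1} Bounds for $\sigma(M,N)$ when $\nu(M)=\nu(N)=r$
\begin{center}\upshape
\begin{tabular}{r|rrrcr}
&sum of&our lower&our upper&&Davis's\\
$r$&spans&bound&bound&$(p,g)$&upper bound\\
\hline
14&62&&318&$(23,11)$&326\\
23&96&&542&$(39,19)$&646\\
40&162&&1000&$(71,36)$&1286\\
73&294&&1932&$(137,70)$&2566\\
138&558&628&3760&$(267,136)$&5126\\
267&1072&1612&7362&$(527,262)$&10246\\
524&2098&3620&14542&$(1039,519)$&20486
\end{tabular}
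\end{center}
\end{tab}
\end{minipage}
\medskip

By Theorem \ref{main}, it is the upper bound $14(r+t)-28$, and not the explicit lower bound, that is asymptotically exact. Near $r+t=2^e+2e+2$, Davis's bound is smaller than $14(r+t)-28$ by a logarithmic amount. In the range of Theorem \ref{main}, his bound at those values is thus within $O(\lg r)$ of the truth.

Theorem \ref{small} determines the span to the same accuracy in two further families. If $N\le2r$, then part (a) and (\ref{easy}) give
$$\sigma(M,N)=2N+2r+O(\lg r).$$
If $r\ge5$ and $N+r+3$ is divisible by a power of 2 exceeding $3r+3$, then $N>2r$ and we may take $j=2h+1$ in part (b). This gives
$$6r-C\lg r\le\sigma(M,N)\le6r+12.$$
For instance $\spn(P^{63}\times P^{111})\le42$, where \cite{Da} has 46.

If $2r+4<2^t<2^r$, we may take $j=2^t$ in part (b), and obtain $\sigma(M,N)\le2^{t+1}+2r+2$. For the least such $t$ this is at most $10r+18$, however large $N$ may be. So the formula of Theorem \ref{main} does not hold throughout the range of Davis's theorem, and the coefficient 6 in its hypothesis cannot be replaced by any number less than 1.

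We do not know the best coefficient, or an asymptotic formula covering every $N$ with $t<6\lg r+35$. Nor do we know the smallest product whose span exceeds the sum of the spans.

\end{document}
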